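# Exact dispersion equation and a sharp lower bound on the Rabi splittings of two-dimensional cavity polaritons under Landau quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dipole-active cavity polaritons of a quantum well in a perpendicular magnetic field $B$ of any strength. All Landau levels are kept, and the electron-hole attraction and the resonant light-matter coupling are treated exactly. The bands are parabolic, the Zeeman splitting is included, and the Rashba coupling is absent. The attraction may be of the Coulomb, Rytova-Keldysh or finite-width type.

First, we write the magnetoexciton susceptibility as a smooth background plus a term $\pi S\tan\theta$, where $S$ and $\theta$ come from an auxiliary problem with an absorbing potential. Second, we use the sign of the absorption to prove that, for every line and every field, the Rabi frequency exceeds the value $\Omega_L\propto\sqrt B$ obtained without Landau level mixing. Third, we derive the dispersion equation of all dipole-active branches. At every detuning and coupling strength, adjacent branches of one circular polarization are separated by more than the root of $\delta E\tan(\pi\,\delta E/2\hbar\omega_B)=\Gamma$. Here $\omega_B$ is the cyclotron frequency of the pair, and $\Gamma$ depends neither on $B$ nor on the attraction. For the Coulomb attraction this bound is the best possible at every field. It extends to gyrotropic cavities with TE-TM splitting.

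## I. Introduction

Moskalenko, Podlesny, Dumanov and Liberman [1] described cavity polaritons in a strong magnetic field by a fifth-order dispersion equation. Each magnetoexciton in that theory is built from one electron and one hole Landau level. The resulting Rabi frequency $\Omega_L$ grows as $\sqrt B$, and the oscillator strength grows as $B$.

The Coulomb mixing of the Landau levels is neglected there. Its measure is the ratio $\lambda=I_l/\hbar\omega_B$ of the ionization potential $I_l=\sqrt{\pi/2}\,e^2/\epsilon_bl_0$ to the cyclotron energy of the pair, where $l_0$ is the magnetic length. For a thin GaAs well with reduced mass $0.053m_0$ and dielectric constant $\epsilon_b=12.5$, one has $\lambda\approx0.58$ even at 20 T.

The mixing has been treated by the WKB method [2] and by weak- and strong-field series [3]. Experiments have followed the ground and excited polaritons in a magnetic field [4] and have reached the very strong coupling regime, in which light itself mixes the exciton levels [5]. The microscopic theory of this regime was formulated in Ref. [6]. Laird *et al.* [7] solved it numerically in a magnetic field and compared the oscillator strengths with first-order perturbation theory. Monolayers and patterned GaAs structures were treated in Refs. [8]. These results are numerical or asymptotic. We know of no earlier statement about the splittings that holds for all levels, fields and coupling strengths.

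We prove such a statement below. Two adjacent polariton branches of the same circular polarization are always separated by $\delta E>\delta E_*$, where $\delta E_*\in(0,\hbar\omega_B)$ solves

$$
\delta E_*\tan\frac{\pi\,\delta E_*}{2\hbar\omega_B}=\Gamma,\qquad \Gamma=\frac{\pi\hbar\Omega_L^2}{2\omega_B}. \tag{1}
$$

The energy $\Gamma$ does not depend on $B$. In particular,

$$
\delta E>\frac{\hbar\,\Omega_L\,\omega_B}{\sqrt{\Omega_L^2+\omega_B^2}}. \tag{2}
$$

We compare solutions of the radial equation that decay in different directions of the complex plane. This device is due to Sibuya and underlies the exact quantization of Voros [9]. For the Coulomb law the radial problem is equivalent to a sextic oscillator, and our quantization rule (25) is a form of the Bethe ansatz equations of Suzuki and of Dorey, Dunning and Tateo [10]. We claim no novelty for that rule. The new ingredients are the use of this comparison for the susceptibility of a general layered attraction and the sign properties that lead to Eq. (1).

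Section II defines the model. Section III gives the exact magnetoexciton susceptibility and the inequalities it obeys. Section IV applies them to the polaritons, and Section V contains the conclusions.

## II. The 2D electron-hole pair in a perpendicular magnetic field

We take parabolic bands with reduced mass $\mu$. This is the model of Ref. [1] without the gate field, when its Rashba and nonparabolicity terms vanish. The Zeeman terms then shift each of the two bright spin combinations rigidly. Until the end of Section IV we consider one of them and count the energy from its band edge.

A photon at normal incidence creates a pair with zero magnetic momentum and zero orbital momentum. The relative motion of such a pair is governed by [7, 11]

$$
H=-\frac{\hbar^2}{2\mu}\nabla^2+\frac{\mu\omega_B^2r^2}{8}-U(r),\qquad \omega_B=\frac{eB}{\mu c}. \tag{3}
$$

We allow any attraction of the form

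$$
U(r)=\int_{[0,\infty)}\frac{dW(d)}{\sqrt{r^2+d^2}}, \tag{4}
$$

where $W$ is a finite, nonzero, positive measure. This class contains the standard interactions:

- For the Coulomb law, $W$ is concentrated at $d=0$.
- For a well of any profile, or for two separated wells, $W$ is $e^2/\epsilon_b$ times the distribution of $|z_e-z_h|$.
- For the Rytova-Keldysh law with screening length $r_0$, $W$ has a density proportional to $e^{-d/r_0}$.

With $x=r^2/2l_0^2$ and $\varepsilon=E/\hbar\omega_B$, the radial equation becomes

$$
(x\varphi')'=\Big(\frac x4-u(x)-\varepsilon\Big)\varphi,\qquad u(x)=\int\frac{dw(s)}{\sqrt{x+s}}, \tag{5}
$$

where $w$ is the rescaled measure. Let $\varepsilon_0<\varepsilon_1<\dots$ be the eigenvalues, and let the eigenfunctions be normalized by $\int_0^\infty\varphi_n^2\,dx=1$. We define the relative oscillator strengths $f_n$ and, through the Green function $G$, the susceptibility $M$:

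$$
f_n=\varphi_n(0)^2,\qquad M(\varepsilon)=\lim_{x\to0}\,[G(x,0;\varepsilon)+\ln x]. \tag{6}
$$

The spectral expansion of $G$ gives $M'=\sum_nf_n/(\varepsilon_n-\varepsilon)^2$. Hence $M$ increases between simple poles, near which $M\approx f_n/(\varepsilon_n-\varepsilon)$ with $f_n>0$.

For $u=0$ one has $\varepsilon_n=n+\frac12$, $\varphi_n=L_n(x)e^{-x/2}$ and $f_n=1$. The theory of Ref. [1] keeps these wave functions, so it corresponds to $f_n=1$.

## III. The electron-hole interaction and the magnetoexcitons

### Solutions in the complex plane

The function $u$ is analytic for $\operatorname{Im}x>0$ and obeys $|u(x)|\le\int dw(s)\,|x+s|^{-1/2}$. Its singularities on the negative axis are integrable. The solutions of Eq. (5) and their first derivatives therefore extend continuously to that axis.

Near the origin we iterate the equation

$$
\varphi(x)=\varphi^{(0)}(x)+\int_0^x\ln\frac{x}{x'}\,\Big(\frac{x'}4-u(x')-\varepsilon\Big)\varphi(x')\,dx'
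$$

along rays, with $\varphi^{(0)}=1$ or $\varphi^{(0)}=-\ln x$. Since $|x+s|\ge\big||x|-s\big|$, the integral of $|u|$ along a ray of length $R$ is $O(R^{1/2})$, uniformly in the angle. We obtain two solutions,

$$
\varphi_r=1+O(|x|^{1/3}),\qquad \varphi_s=-\ln x+O(|x|^{1/3}),\qquad 0\le\arg x\le\pi. \tag{7}
$$

The same error bounds hold after applying $x\partial_x$. Both solutions are real on the positive axis for real $\varepsilon$, and $x(\varphi_r\varphi_s'-\varphi_r'\varphi_s)=-1$.

At large $|x|$ we put $\varphi=x^{-1/2}ph$, with $p=x^{\sigma\varepsilon}e^{-\sigma x/2}$. We take $\sigma=+1$ in the closed first quadrant and $\sigma=-1$ in the closed second quadrant. Equation (5) is satisfied if

$$
h(x)=1+\int_x^{\sigma\infty}dx'\,q(x')h(x')\int_x^{x'}\frac{p(x')^2}{p(x'')^2}\,dx'',\qquad q=-\frac ux-\frac{(\varepsilon-\sigma/2)^2}{x^2}. \tag{8}
$$

The path is the horizontal half-line $x+\sigma\tau$, $\tau\ge0$. For $|x|\ge4|\varepsilon|$, the modulus $|p|$ decays along it at a rate of at least $1/4$, so the inner integral is at most 2 in modulus.

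On this path $|x+\sigma\tau|\ge(|x|+\tau)/\sqrt2$. Moreover,

$$
\sup_{\tau_0}\int_0^\infty\frac{d\tau}{(|x|+\tau)\,|\tau-\tau_0|^{1/2}}=O(|x|^{-1/2}).
$$

Hence $\int|q|\,d\tau=O(|x|^{-1/2})$. The iterations converge, and both $h-1$ and $h'$ are $O(|x|^{-1/2})$. All these estimates are locally uniform in complex $\varepsilon$, so they may be differentiated with respect to $\varepsilon$.

We have thus constructed two solutions,

$$
y\simeq x^{\varepsilon-1/2}e^{-x/2}\quad\Big(0\le\arg x\le\frac\pi2\Big),\qquad
\eta\simeq(xe^{-i\pi})^{-\varepsilon-1/2}e^{x/2}\quad\Big(\frac\pi2\le\arg x\le\pi\Big). \tag{9}
$$

We expand them as

$$
y=C\varphi_r+D\varphi_s,\qquad \eta=\tilde C\varphi_r+\tilde D\varphi_s. \tag{10}
$$

From now on $\varepsilon$ is real. Then $C$ and $D$ are real, the zeros of $D$ are the eigenvalues, and $M=C/D$.

### The auxiliary absorbing problem

On the negative axis, $x=te^{i\pi}$, Eq. (5) takes the form

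$$
(t\varphi')'=\Big(\frac t4+a(t)-ib(t)+\varepsilon\Big)\varphi, \tag{11}
$$

$$
a(t)=\int_{s>t}\frac{dw(s)}{\sqrt{s-t}},\qquad b(t)=\int_{s<t}\frac{dw(s)}{\sqrt{t-s}}.
$$

Whenever the variable is $t$, primes denote $d/dt$. The attraction has turned into an absorption: $b\ge0$ everywhere, and $b>0$ for large $t$.

Define the flux $J[\varphi]=\operatorname{Im}(t\bar\varphi\varphi')$. For a solution $\varphi=c_1\varphi_r+c_2\varphi_s$, Eqs. (7) and (11) give

$$
J[\varphi](t)=\operatorname{Im}(\bar c_2c_1)-\pi|c_2|^2-\int_0^tb\,|\varphi|^2dt'. \tag{12}
$$

The term $-\pi|c_2|^2$ comes from $\ln x=\ln t+i\pi$.

The flux of $\eta$ vanishes at infinity. Therefore

$$
J[\eta](t)=\int_t^\infty b\,|\eta|^2dt'>0.
$$

At $t\to0$, comparison with Eq. (12) shows that $\tilde D\ne0$ for every real $\varepsilon$. We may then define smooth real functions $\Phi$, $\bar M$ and $S$ by

$$
\tilde D=|\tilde D|e^{-i\Phi},\qquad z\equiv\frac{\tilde C}{\tilde D}=\bar M+i\pi S.
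$$

The same comparison gives

$$
S=1+\frac1{\pi|\tilde D|^2}\int_0^\infty b\,|\eta|^2dt>1. \tag{13}
$$

### The exact susceptibility

The Wronskian $x(y\eta'-y'\eta)$ is constant. We evaluate it at the origin by Eq. (10), and at $x\to i\infty$, where both forms (9) hold. The result is

$$
\tilde D\,(Dz-C)=ie^{i\pi\varepsilon}. \tag{14}
$$

Put $\theta=\pi\varepsilon+\Phi$. After division by $\tilde D$, the imaginary and real parts of Eq. (14) read

$$
\pi SD=\frac{\cos\theta}{|\tilde D|},\qquad C-\bar MD=\frac{\sin\theta}{|\tilde D|}.
$$

Their ratio gives

$$
\boxed{M(\varepsilon)=\bar M(\varepsilon)+\pi S(\varepsilon)\tan\theta(\varepsilon).} \tag{15}
$$

The eigenvalues are the zeros of $\cos\theta$. The residues of $M$ have a fixed sign, so $\theta'>0$ at each of these zeros. Hence $\theta$ advances by exactly $\pi$ from one eigenvalue to the next. Only $\Phi$ modulo $\pi$ enters Eq. (15), and we fix its branch so that

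$$
\theta(\varepsilon_n)=\pi\Big(n+\frac12\Big),\qquad f_n=\frac{\pi S(\varepsilon_n)}{\theta'(\varepsilon_n)}. \tag{16}
$$

The second relation is an exact counterpart of the semiclassical Fermi-Segrè formula [12], with $S$ playing the role of the Sommerfeld factor.

### Monotonicity of the phases

For real $c$ let $\chi_c=c\varphi_r+\varphi_s$, and let $\chi_\infty=\varphi_r$. Their Wronskians with $\eta$, defined as $\mathcal W=t(\eta\chi'-\eta'\chi)$, are

$$
\mathcal W_c=\tilde D\,(c-z),\qquad \mathcal W_\infty=\tilde D. \tag{17}
$$

Neither vanishes. By Eq. (12), $J[\chi]\le0$ in both cases. The function $\mathcal G(t)=\eta\chi/\mathcal W$ therefore satisfies

$$
|\mathcal W|^2\operatorname{Im}\mathcal G=|\chi|^2J[\eta]-|\eta|^2J[\chi]>0 \tag{18}
$$

wherever $\chi\neq0$.

Let a dot denote $\partial_\varepsilon$. Differentiating Eq. (11) gives $[t(\eta\dot\chi'-\eta'\dot\chi)]'=\eta\chi$. By Eq. (7), the bracket vanishes at $t=0$. With $\rho=\dot\eta/\eta$ we obtain, for every large $T$,

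$$
\frac{\dot{\mathcal W}}{\mathcal W}=\int_0^T\mathcal G\,dt+\rho(T)-T\mathcal G(T)\,\rho'(T). \tag{19}
$$

Equation (8) gives $\rho=-\ln T+O(T^{-1/2})$ and $\rho'=O(T^{-1/2})$. Writing $\chi=\eta\,[\text{const}+\mathcal W\int^tdt'/(t'\eta^2)]$ shows that $T\mathcal G(T)\to1$. The imaginary part of Eq. (19) thus becomes

$$
\partial_\varepsilon\arg\mathcal W=\int_0^\infty\operatorname{Im}\mathcal G\,dt>0.
$$

Introduce the angle $\beta_c=\arg(z-c)\in(0,\pi)$. By Eq. (17), we have proved that for all real $\varepsilon$ and $c$

$$
\theta'<\pi,\qquad \partial_\varepsilon(\theta-\beta_c)<\pi. \tag{20}
$$

Combining the first inequality with Eqs. (13) and (16), we find

$$
\boxed{f_n>S(\varepsilon_n)>1,\qquad \varepsilon_{n+1}-\varepsilon_n>1} \tag{21}
$$

for every $n$, every field, and every attraction of the form (4).

### A two-point inequality

The second inequality in Eq. (20) controls the susceptibility at a finite distance from its poles.

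Let $\varepsilon_{n-1}<\varepsilon<\varepsilon_n$, with $\varepsilon_{-1}=-\infty$. Then $|\theta-\pi n|<\pi/2$. For $c=M(\varepsilon)$, Eq. (15) gives $z-c=\pi S(i-\tan\theta)$, so that

$$
\theta(\varepsilon)-\beta_c(\varepsilon)=\pi\Big(n-\frac12\Big).
$$

Now take $\varepsilon<\varepsilon_n<\varepsilon'$ with $\Delta=\varepsilon'-\varepsilon<1$. By Eq. (21), no other pole lies in this interval. With $c=M(\varepsilon)$ and $c'=M(\varepsilon')$,

$$
\pi=(\theta-\beta_{c'})(\varepsilon')-(\theta-\beta_c)(\varepsilon)<\pi\Delta+\beta_c(\varepsilon)-\beta_{c'}(\varepsilon).
$$

The last step applies Eq. (20) at fixed $c'$.

Since $\beta_c$ increases with $c$, it follows that $c>c'$. The difference $\beta_c-\beta_{c'}$ is then the angle under which the real segment $[c',c]$ is seen from the point $z$, whose height is $\pi S$. This angle is largest when $z$ lies above the midpoint, where it equals $2\arctan[(c-c')/2\pi S]$. Therefore

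$$
\boxed{M(\varepsilon)-M(\varepsilon')>2\pi S(\varepsilon)\cot\frac{\pi\Delta}2>2\pi\cot\frac{\pi\Delta}2.} \tag{22}
$$

### The role of the assumption (4)

A merely decreasing attraction does not guarantee $f_n>1$. To first order in $u$,

$$
f_1=1+2\int_0^\infty u\,(1-x)e^{-x}k(x)\,dx,\qquad k=\sum_{m\ne1}\frac{L_m(x)}{m-1}=(x-1)(\ln x-1+\gamma_E)-2,
$$

where $\gamma_E$ is Euler's constant. The closed form of $k$ solves $-xk''-(1-x)k'-k=-L_1$, behaves as $-\ln x$ at the origin, and is orthogonal to $L_1$.

Take the shallow step $u=u_0>0$ for $x<1$ and $u=0$ otherwise. Orthogonality lets us move the integral to $x>1$. Jensen's inequality then gives, to first order,

$$
f_1-1=\frac{2u_0}{e}\Big[\int_0^\infty s^2e^{-s}\ln(1+s)\,ds-4+2\gamma_E\Big]\le\frac{2u_0}{e}\,[\,2\ln4-4+2\gamma_E\,]<0. \tag{23}
$$

### The Coulomb case

Here $u=\lambda v$ with $v=(\pi x)^{-1/2}$, so that $a=0$ and $b=\lambda v$. For $\varepsilon>-\frac12$ introduce the positive operators

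$$
A=-\partial_tt\partial_t+\frac t4+\varepsilon,\qquad K=\lambda v^{1/2}A^{-1}v^{1/2}.
$$

The kernel $A^{-1}(t,t)$ behaves as $-\ln t$ at the origin and as $1/t$ at infinity, so $K$ has a finite trace. For $c=\infty$, the function $\mathcal G$ is the diagonal of the resolvent

$$
\mathcal R=(A-i\lambda v)^{-1}=A^{-1}+i\lambda A^{-1}v^{1/2}(1-iK)^{-1}v^{1/2}A^{-1}. \tag{24}
$$

Repeating the derivation of Eq. (19) with $\partial_\lambda$ in place of $\partial_\varepsilon$, we get

$$
\partial_\lambda\ln\tilde D=-i\operatorname{Tr}(v\mathcal R)=\partial_\lambda\ln\det(1-iK).
$$

At $\lambda=0$ the coefficient $\tilde D$ is positive. Fixing the branch by continuity in $\lambda$, we obtain

$$
\Phi=\operatorname{Tr}\arctan K,\qquad \varepsilon_n+\frac1\pi\operatorname{Tr}\arctan K(\varepsilon_n)=n+\frac12. \tag{25}
$$

Let $Y_0=A^{-1}(t,0)$ and $\xi=v^{1/2}Y_0$. The imaginary parts of $\mathcal R(0,0)$ and of $\operatorname{Tr}\mathcal R$ give

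$$
S-1=\frac\lambda\pi\langle\xi,(1+K^2)^{-1}\xi\rangle,\qquad
-\Phi'=\lambda\operatorname{Tr}\big[A^{-1}v^{1/2}(1+K^2)^{-1}v^{1/2}A^{-1}\big]. \tag{26}
$$

The terms linear in $\lambda$ can be summed. Put $c_j=\binom{2j}{j}4^{-j}$. The expansion $L_m=\sum_jc_{m-j}L_j^{(-1/2)}$ yields

$$
v_{mm'}=\sum_jc_jc_{m-j}c_{m'-j},\qquad v_{mm}\le1.
$$

We also use $\sum_ic_i/(i+p)=\mathrm B(p,\frac12)$, where $\mathrm B$ is the beta function. Then

$$
S_1\equiv\frac{\|\xi\|^2}\pi=\frac1\pi\sum_{j\ge0}c_j\,\mathrm B\big(j+\tfrac12+\varepsilon,\tfrac12\big)^2,\qquad
T_1\equiv\frac{\operatorname{Tr}A^{-1}vA^{-1}}\pi=\frac1\pi\sum_{m\ge0}\frac{v_{mm}}{(m+\frac12+\varepsilon)^2}. \tag{27}
$$

With $\kappa=\|K\|$, Eqs. (16) and (26) give the two-sided bound

$$
\frac{1+\kappa^2+\lambda S_1}{1+\kappa^2-\lambda T_1}\le f_n\le\frac{1+\lambda S_1}{1-\lambda T_1}. \tag{28}
$$

All quantities are taken at $\varepsilon_n>-\frac12$, and the upper bound requires $\lambda T_1<1$.

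The zero-field binding energy is $E_X=4\lambda^2\hbar\omega_B/\pi$. For $\varepsilon>0$ it implies $A\ge\frac12\sqrt{\pi\varepsilon}\,v$, and hence $\kappa^2\le E_X/E$.

At large $\varepsilon$ one has $S_1\simeq\sqrt{\pi/\varepsilon}$, $T_1=O(1/\varepsilon)$ and $\Phi\to0$. At any fixed field, therefore, $f_n-1\simeq\lambda\sqrt{\pi/n}$. This agrees with the two-dimensional Sommerfeld factor [13] and shows that the constant 1 in Eq. (21) cannot be raised.

Both $\operatorname{Re}\mathcal R=\mathcal R^\dagger A\mathcal R$ and $\operatorname{Im}\mathcal R=\lambda\mathcal R^\dagger v\mathcal R$ are positive Hilbert-Schmidt operators. It follows that

$$
\theta''=\operatorname{Im}\operatorname{Tr}\mathcal R^2=2\operatorname{Tr}(\operatorname{Re}\mathcal R\,\operatorname{Im}\mathcal R)\ge0.
$$

Convexity gives $\theta'(\varepsilon_n)(\varepsilon_{n+1}-\varepsilon_n)\le\pi$. For $\varepsilon_n>-\frac12$ this sharpens Eq. (21) to

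$$
f_n\ge S(\varepsilon_n)\,(\varepsilon_{n+1}-\varepsilon_n). \tag{29}
$$

Finally, $\Phi$ and $S-1$ contain only odd powers of $\lambda$. The functions (27) therefore determine two orders of the strong-field expansion for every $n$:

$$
\begin{aligned}
\varepsilon_n&=n+\tfrac12-\lambda v_{nn}-\lambda^2v_{nn}T_1+O(\lambda^3),\\
f_n&=1+\lambda(S_1+T_1)+\lambda^2\big[T_1(S_1+T_1)-v_{nn}(S_1'+T_1')\big]+O(\lambda^3).
\end{aligned} \tag{30}
$$

Here the functions are taken at $\varepsilon=n+\frac12$.

The case $n=0$ provides a check. Equation (27) gives $S_1=8G_C/\pi$, where $G_C$ is Catalan's constant. Ordinary perturbation theory for the energy gives $T_1=\sum_{m\ge1}c_m^2/m=4\ln2-8G_C/\pi$. The sum $S_1+T_1=4\ln2$ coincides with the direct first-order coefficient $2\sum_{m\ge1}c_m/m$ of $f_0$. For $\lambda=0.58$ this first correction is about 1.6, larger than the term retained in Ref. [1].

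## IV. Coupling to the cavity photons and the polariton branches

### The dispersion equation

We keep the resonant terms of the interband interaction, as in Refs. [1, 6, 7]. The pair amplitude $\psi$ and the photon amplitude $\mathcal C$ obey

$$
(H-E)\psi=-g\,\mathcal C\,\delta(\mathbf r),\qquad (E-E_c^{(0)})\,\mathcal C=g\,\psi(r_c), \tag{31}
$$

where $r_c\to0$ is a microscopic cutoff. The first equation gives

$$
\psi=-g\,\mathcal C\,\frac{\mu}{2\pi\hbar^2}\,G(x,0;\varepsilon).
$$

The logarithm in $G$ produces an energy-independent shift of the cavity mode. Following Ref. [6], we absorb it into the cavity energy $\hbar\omega_B\varepsilon_c$. The second equation then becomes $\varepsilon-\varepsilon_c+\gamma^2M(\varepsilon)=0$, that is,

$$
\boxed{\varepsilon-\varepsilon_c+\gamma^2\big[\bar M+\pi S\tan\theta\big]=0,} \tag{32}
$$

$$
\gamma=\frac{\Omega_L}{2\omega_B},\qquad \hbar\Omega_L=\frac{2g}{\sqrt{2\pi}\,l_0},\qquad \Gamma=2\pi\gamma^2\hbar\omega_B=\frac{\mu g^2}{\hbar^2}.
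$$

Equation (32) contains all the dipole-active branches. Keeping only its lowest pole, with $f_0=1$ and $\varepsilon_0=\frac12-\lambda$, recovers the dipole-active part of the equation of Ref. [1] at zero gate field. The quantity $\hbar\Omega_L$ is the Rabi splitting found there.

At weak coupling the $n$th line has the Rabi frequency $\Omega_n=\Omega_L\sqrt{f_n}$. By Eq. (21), $\Omega_n>\Omega_L$ for every line and every field.

### The bound on the splittings

The left-hand side of Eq. (32) increases from $-\infty$ to $+\infty$ between consecutive poles. There is exactly one polariton level $p_n$ in each interval $(\varepsilon_{n-1},\varepsilon_n)$.

Let $\Delta=p_{n+1}-p_n$. Subtracting the equations for the two levels eliminates the detuning:

$$
M(p_n)-M(p_{n+1})=\frac{\Delta}{\gamma^2}. \tag{33}
$$

Either $\Delta\ge1$, or Eq. (22) applies and gives

$$
\Delta\tan\frac{\pi\Delta}2>2\pi\gamma^2S(p_n)>2\pi\gamma^2. \tag{34}
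$$

In both cases $\Delta>\Delta_*$, where $\Delta_*\in(0,1)$ solves $\Delta_*\tan(\pi\Delta_*/2)=2\pi\gamma^2$. This proves the bound (1) for every $n$, field, detuning and coupling strength, and for every attraction of the form (4).

To obtain Eq. (2), we use the partial fractions of the tangent:

$$
\tan\frac{\pi\Delta}2=\frac{4\Delta}\pi\sum_{k\ge0}\frac1{(2k+1)^2-\Delta^2}<\frac{\pi\Delta}{2(1-\Delta^2)}.
$$

It follows that $\Delta_*^2>4\gamma^2/(1+4\gamma^2)$, which is Eq. (2). On the other hand, $\Delta_*<\min(1,2\gamma)$. The two limits are therefore

$$
\delta E_*\simeq\hbar\Omega_L\propto\sqrt B\quad(\hbar\omega_B\gg\Gamma),\qquad
\delta E_*\simeq\hbar\omega_B\propto B\quad(\hbar\omega_B\ll\Gamma). \tag{35}
$$

### Sharpness

Consider the Coulomb attraction at fixed $\lambda$ and $\gamma$, and let $\varepsilon\to\infty$. Equations (26) and (27) give $S\to1$ and $\theta'\to\pi$.

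The background also becomes flat. Indeed, $z'=-\int Y^2dt$ with $Y=\mathcal R(t,0)$, and Eq. (24) gives

$$
\|Y\|\le\|Y_0\|+\pi\lambda\sqrt{S_1T_1}\to0.
$$

For each fixed $\Delta\in(0,1)$, Eq. (15) then yields

$$
M\Big(\varepsilon_n-\frac\Delta2\Big)-M\Big(\varepsilon_n+\frac\Delta2\Big)\longrightarrow2\pi\cot\frac{\pi\Delta}2\qquad(n\to\infty). \tag{36}
$$

If $\Delta>\Delta_*$, this limit is smaller than $\Delta/\gamma^2$. At fixed $n$, the left-hand side diverges as $\Delta\to0$. For large $n$, therefore, Eq. (33) is satisfied by a pair $\varepsilon_n\pm\Delta_n/2$ with $\Delta_n<\Delta$. A suitable choice of $\varepsilon_c$ makes both points polariton levels.

Thus, at every field and coupling, $\delta E_*$ is exactly the infimum of the splitting over all branches and detunings. It is also the minimal gap of one mode coupled to an infinite equidistant ladder, the model of Bixon and Jortner [14].

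### Zeeman splitting, TE-TM splitting and gyrotropy

At oblique incidence we use the dipole approximation, neglecting $k_\parallel l_0$ in the motion of the pair. The standing TE and TM modes have energies $\varepsilon_{\rm TE}$, $\varepsilon_{\rm TM}$ and couplings $\gamma_{\rm TE}$, $\gamma_{\rm TM}$, which may depend on $k_\parallel$. For a single exciton line this setting was studied in Ref. [15].

The two circular polarizations have susceptibilities $M_\pm=M(\varepsilon\mp\zeta)$, where $2\zeta\hbar\omega_B$ is the Zeeman splitting. Let $\Pi_\pm$ be the projectors on these polarizations. Eliminating the pairs gives $\det\mathcal F=0$, with

$$
\mathcal F(\varepsilon)=\operatorname{diag}\Big(\frac{\varepsilon-\varepsilon_{\rm TE}}{\gamma_{\rm TE}^2},\ \frac{\varepsilon-\varepsilon_{\rm TM}}{\gamma_{\rm TM}^2}\Big)+M_+\Pi_++M_-\Pi_-. \tag{37}
$$

With $M_{s,a}=(M_+\pm M_-)/2$, this reads

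$$
(\varepsilon-\varepsilon_{\rm TE}+\gamma_{\rm TE}^2M_s)(\varepsilon-\varepsilon_{\rm TM}+\gamma_{\rm TM}^2M_s)=\gamma_{\rm TE}^2\gamma_{\rm TM}^2M_a^2. \tag{38}
$$

The gyrotropy is carried by $M_a$. Branches of different polarization can now approach one another, but the bound survives in the following form.

Let $\varepsilon<\varepsilon'$ be points at which $\mathcal F$ is finite and invertible. Let $m$ be the number of poles of $M_+$ and $M_-$ between them. The number of polariton levels between them, counted with multiplicity, is

$$
N=m+n_+[\mathcal F(\varepsilon')]-n_+[\mathcal F(\varepsilon)], \tag{39}
$$

where $n_+$ counts positive eigenvalues. This is the additivity of inertia for a Schur complement. It is applied first to finitely many exciton lines, and the number of lines is then sent to infinity.

Put $\gamma=\min(\gamma_{\rm TE},\gamma_{\rm TM})$ and suppose that $\Delta=\varepsilon'-\varepsilon<\Delta_*(\gamma)$. By Eq. (21), each polarization has at most one pole in the interval. On the $m$-dimensional subspace spanned by the polarizations that have one, Eq. (22) gives

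$$
\mathcal F(\varepsilon')-\mathcal F(\varepsilon)<\frac\Delta{\gamma^2}-2\pi\cot\frac{\pi\Delta}2<0.
$$

This difference therefore has at most $2-m$ positive eigenvalues. Since $n_+$ is subadditive, Eq. (39) gives $N\le2$. The ordered levels of the gyrotropic cavity thus obey

$$
p_{j+2}-p_j\ge\Delta_*(\gamma) \tag{40}
$$

for any Zeeman and TE-TM splittings.

## V. Conclusions

We have obtained the dispersion equations (32) and (38) for all dipole-active magnetoexciton polaritons, with the Landau level mixing by the attraction and by light included exactly.

The law $\Omega_L\propto\sqrt B$ of Ref. [1] was derived for the lowest levels in a strong field. We have shown that it is a strict lower bound on the weak-coupling Rabi frequency of every line, at every field, for every attraction of the form (4). For the Coulomb law, the excess is enclosed by the explicit bounds (28) and is given through order $1/B$ by Eq. (30).

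At arbitrary coupling, the splitting of adjacent branches is bounded below by the root of Eq. (1). This bound is optimal for the Coulomb law at every field. It changes from a linear to a square-root dependence on $B$ near $\hbar\omega_B\sim\Gamma$.

The results assume parabolic bands and resonant coupling, and at oblique incidence they omit the quadrupole-active lines of Ref. [1]. They do not cover the Rashba coupling. That restriction cannot simply be dropped: even without Coulomb mixing, the Rashba terms multiply the strength of one bright line by the factor $|a_0^-|^2|d_0^-|^2<1$ of Ref. [1]. Finding the corresponding bound for spin-orbit multiplets remains an open problem.

## References

[1] S. A. Moskalenko, I. V. Podlesny, E. V. Dumanov, and M. A. Liberman, arXiv:1603.09571.

[2] O. Akimoto and H. Hasegawa, J. Phys. Soc. Jpn. **22**, 181 (1967).

[3] A. H. MacDonald and D. S. Ritchie, Phys. Rev. B **33**, 8336 (1986).

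[4] B. Piętka *et al.*, arXiv:1411.7875; arXiv:1704.06513.

[5] S. Brodbeck *et al.*, arXiv:1704.04658.

[6] J. Levinsen, G. Li, and M. M. Parish, arXiv:1902.07966.

[7] E. Laird, F. M. Marchetti, D. K. Efimkin, M. M. Parish, and J. Levinsen, arXiv:2205.06952.

[8] D. de la Fuente Pico *et al.*, arXiv:2410.00783; arXiv:2606.04919.

[9] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975); A. Voros, J. Phys. A **32**, 5993 (1999).

[10] J. Suzuki, J. Stat. Phys. **102**, 1029 (2001); P. Dorey, C. Dunning, and R. Tateo, J. Phys. A **34**, 5679 (2001).

[11] L. P. Gor'kov and I. E. Dzyaloshinskii, Sov. Phys. JETP **26**, 449 (1968).

[12] E. Fermi and E. Segrè, Z. Phys. **82**, 729 (1933).

[13] M. Shinada and S. Sugano, J. Phys. Soc. Jpn. **21**, 1936 (1966).

[14] M. Bixon and J. Jortner, J. Chem. Phys. **48**, 715 (1968).

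[15] D. D. Solnyshkov *et al.*, arXiv:0806.3647.
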